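\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{claims}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cir}{circ}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\wid}{width}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The circumference of random subgraphs of $\HH$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an $\HH$-free graph with minimum degree at least $k$, and retain each of its edges with probability $p=c/k$, where $c=1+\eps>1$. Krivelevich and Samotij proved that the resulting graph $G_p$ typically has a cycle of length at least $n_\HH(\delta k)$, where $\delta=\delta(\eps)>0$ and $n_\HH(d)$ is the least order of an $\HH$-free graph with average degree at least $d$. We prove a stronger, explicit bound, which gives the optimal order $\delta=\Theta(\eps^2)$ for all families $\HH$ at once. It also shows that for every $c>1$, the complete graph asymptotically minimizes the circumference of $G_p$ among all graphs with minimum degree at least $k$. We obtain the same leading constant for graphs of given girth, for $K_{2,t}$-free graphs, and for regular $\HH$-free graphs. Along the way, we show that the circumference of $G(n,c/n)$ has a scaling limit for every $c>1$.
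\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a finite graph $G$ and $p\in[0,1]$, let $G_p$ be the spanning subgraph obtained by retaining the edges of $G$ independently, each with probability $p$. The choice $G=K_n$ gives the binomial random graph $G(n,p)$. This paper concerns the \emph{circumference} $\cir(G_p)$, that is, the length of a longest cycle in $G_p$.

By a theorem of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS81}, the quantity
\[
f(c)=\limsup_{n\to\infty}\frac{\Ex[\cir(G(n,c/n))]}{n}
\]
is positive for every $c>1$. It is known that $f(1+\eps)=\Theta(\eps^2)$ for $\eps\in(0,1]$, see~\cite{JLR,KrSu}. Anastos and Frieze~\cite{AnFr} proved that $\cir(G(n,c/n))/n$ converges when $c$ is large, and Anastos~\cite{An} extended this to all $c\ge20$.

Much work has gone into replacing $K_{k+1}$ by an arbitrary graph $G$ with minimum degree at least $k$. Krivelevich, Lee, and Sudakov~\cite{KLS} showed that typically $\cir(G_p)\ge(1-o(1))k$ if $pk\to\infty$, see also Riordan~\cite{Ri}. For $p=c/k$ with $c$ a large constant, Ehard and Joos~\cite{EhJo} obtained the bound $(1-O(c^{-1/5}))k$. Assuming only that the \emph{average} degree is $k$, Christoph, M\"uyesser, and Wigderson~\cite{CMW} recently proved the bound $(1-o(1))k$ for $pk\to\infty$, and Hou and Yin~\cite{HoYi} proved a bound linear in $k$ for every $c>1$. None of these results identifies the optimal constant for a fixed $c$.

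Our starting point is a theorem of Krivelevich and Samotij~\cite{KrSa}, in which $G$ also avoids a family $\HH$ of subgraphs. As they do, we call $\HH$ \emph{good} if it is finite (possibly empty) and its members are connected and contain cycles, and we write $n_\HH(d)$ for the least order of an $\HH$-free graph with average degree at least $d$. They proved that if $G$ is $\HH$-free with minimum degree at least $k$ and $p\ge(1+\eps)/k$, then $\cir(G_p)\ge n_\HH(\delta k)$ with probability at least $1-e^{-\delta k}$, where $\delta$ is polynomial in $\eps$. They asked whether $\delta$ can be of order $\eps^2$ when $\HH$ is empty, and suggested that $n_\HH(\delta k)$ might be improved to $\delta n_\HH(k)$.

We state our bound using the bipartite analogue of $n_\HH$. Let $z_\HH(d)$ be the least $z\ge 1$ such that some $\HH$-free bipartite graph with two parts of size $z$ has at least $dz$ edges. Clearly, $z_\HH(d)\ge d$ and $z_\HH(d)\ge n_\HH(d)/2$.

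\begin{thm}
\label{thm:main}
Fix $c>1$, $\eta>0$, and $\beta\in(0,1/4]$ with $(1-2\beta)c>1$. There are $\delta>0$ and $k_0$ such that for all $k\ge k_0$, all good families $\HH$, all $n$-vertex $\HH$-free graphs $G$ with minimum degree at least $k$, and all $p\ge c/k$,
\[
\Pr\left(\cir(G_p)\ge\big(f((1-2\beta)c)-\eta\big)\cdot\frac{1-2\beta}{\beta}\cdot z_\HH(\beta k)\right)\ge1-e^{-\delta n}.
\]
\end{thm}

From now on, an event holds \emph{with very high probability} (w.v.h.p.) if it has probability at least $1-e^{-\delta n}$ whenever $k\ge k_0$. Here $n$ is the order of the host graph, and $\delta>0$ and $k_0$ depend only on the parameters that were declared fixed. Taking $\beta=\eps/8$ gives the following strengthening of the theorem of Krivelevich and Samotij.

\begin{cor}
\label{cor:eps}
There is an absolute constant $a>0$ with the following property. Fix $\eps\in(0,1]$. If $\HH$ is good, $G$ is $\HH$-free with minimum degree at least $k$, and $p\ge(1+\eps)/k$, then w.v.h.p.
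\[
\cir(G_p)\ge\max\big\{n_\HH(a\eps^2k),\ a\eps\cdot n_\HH(\eps k/8)\big\}.
\]
\end{cor}

This answers their question on the dependence on $\eps$, for every $\HH$. The order $\eps^2$ in the first term is optimal because of $K_{k+1}$. In the second term, $\eps k/8$ cannot be replaced by $3\eps k$, whatever the factor in front, see Section~\ref{sec:remarks}.

If instead $\HH$ is empty and $\beta$ tends to zero, we obtain the exact leading constant.

\begin{cor}
\label{cor:clique}
Fix $c>1$ and $\eta>0$. If $G$ has minimum degree at least $k$ and $p\ge c/k$, then w.v.h.p.\ $\cir(G_p)\ge(f(c)-\eta)k$.
\end{cor}

Thus $K_{k+1}$ is asymptotically the worst host graph throughout the supercritical regime. The same constant appears for graphs of given girth, where $k$ is replaced by the Moore bound, and for $K_{2,t}$-free graphs.

\begin{thm}
\label{thm:girth}
Fix $c>1$, $\eta>0$, and integers $r\ge1$ and $t\ge2$. If $G$ has minimum degree at least $k$ and $p\ge c/k$, then w.v.h.p.\ $\cir(G_p)\ge(f(c)-\eta)m_0(k)$, where
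\[
m_0(k)=\begin{cases}
k^r&\text{if the girth of $G$ exceeds $2r$},\\
2k^r&\text{if the girth of $G$ exceeds $2r+1$},\\
k^2/(t-1)&\text{if $G$ is $K_{2,t}$-free}.
\end{cases}
\]
\end{thm}

These orders of magnitude follow from~\cite{KrSa}. For $C_4$-free graphs and $pk\to\infty$, the bound $(1-o(1))k^2$ is due to Haslegrave, Hu, Kim, Liu, Luan, and Wang~\cite{crux}. We shall see that $\Ex[\cir(G_{c/k})]\le(f(c)+o(1))n$ whenever all degrees of $G$ are $(1+o(1))k$. Hence the second case is asymptotically best possible for $r\in\{1,2,3,5\}$, as shown by complete bipartite graphs and generalized polygons. So is the third case for every $t$, as shown by the graphs of F\"uredi~\cite{Fu}.

For regular graphs and arbitrary $\HH$, we come close to the bound $\delta n_\HH(k)$ suggested in~\cite{KrSa}, with the optimal factor.

\begin{thm}
\label{thm:regular}
Fix $c>1$ and $\eta\in(0,1)$. If $\HH$ is good, $G$ is $\HH$-free and $k$-regular, and $p\ge c/k$, then w.v.h.p.\ $\cir(G_p)\ge(f(c)-\eta)\cdot n_\HH((1-\eta)k)$.
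\end{thm}

The bound $\delta n_\HH(k)$ itself does not hold uniformly in $\HH$, even for regular graphs, see Section~\ref{sec:remarks}. The proof of Theorem~\ref{thm:regular} also removes the restriction $c\ge20$ from the existence of the scaling limit.

\begin{thm}
\label{thm:limit}
For every $c>1$, the ratio $\cir(G(n,c/n))/n$ converges in probability to $f(c)$. The function $f$ is continuous on $(1,\infty)$.
\end{thm}

Since no formula for $f$ is available, we must compare $G_p$ with $G(n,c/n)$ without computing either circumference. We do this through a linear program. Its value depends only on local statistics, it can be transferred from regular to irregular graphs, and its solutions can be rounded to systems of long paths. These steps have familiar counterparts for matchings, namely the locality of the matching number~\cite{ElLi} and the half-integrality of fractional matchings. The plan of first packing paths and then joining them is well established; a recent instance is the work of Anastos~\cite{AnQ} on the hypercube. Our joining step combines the sprinkling argument of~\cite{AKS82} with depth-first search, used as in~\cite{BKS,KrSa,KrSu,Ri}.

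Section~\ref{sec:prelim} collects notation and tools, and Section~\ref{sec:LP} studies the linear program. Theorems~\ref{thm:regular} and~\ref{thm:limit} are proved in Section~\ref{sec:regular}, and the remaining results in Section~\ref{sec:main}. Section~\ref{sec:remarks} contains two examples and some open questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

We write $|J|$, $e(J)$, and $\Delta(J)$ for the order, the number of edges, and the maximum degree of a graph $J$. Disjoint paths and cycles are always vertex-disjoint. The \emph{deficiency} and the \emph{width} of $J$ are
\[
\df_k(J)=\sum_{v\in V(J)}\max\{k-\deg_J(v),0\}
\qquad\text{and}\qquad
\wid(J)=\frac{2e(J)}{\Delta(J)}.
\]
Note that $\wid(J)\le|J|$ and that deleting an edge raises the deficiency by at most two. A nonempty graph $J$ is \emph{$(k,\gamma)$-full} if $\df_k(J)\le\gamma k|J|$. Such a graph has average degree at least $(1-\gamma)k$. We call $J$ a \emph{$(b,M)$-expander} if $e(A,V(J)\setminus A)\ge b|A|$ whenever $|A|\le\min\{M,|J|/2\}$.

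Throughout, $k$ is large in terms of all fixed parameters, on which implicit constants may depend. We ignore the rounding of large numbers when it is harmless.

We use depth-first search (DFS) on several kinds of objects. The objects are partitioned into a set $S$ of finished ones, a stack $U$, and a set $T$ of unvisited ones, and they all start in $T$. In each round, if $U$ is empty, an object of $T$ is pushed onto it. Otherwise we try to join the top object of $U$ to an object of $T$, by a rule specified in each application. If we succeed, the latter is pushed onto $U$, and if not, the top object moves to $S$. There are two rounds per object, and the successful attempts form a rooted forest. If neither of two objects is an ancestor of the other, then one of them entered $S$ while the other was in $T$.

\subsection{Tools}

Besides Chernoff's inequality, we need three known results. The first is a case of McDiarmid's inequality~\cite[Theorem~3.9]{Mc}.

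\begin{lemma}
\label{lem:conc}
If $Z$ is a function of $G_p$ that changes by at most one when an edge is added or deleted, then $\Pr(Z\le\Ex Z-a)\le\exp\big(-a^2/(2pe(G)+a)\big)$ for all $a>0$.
\end{lemma}

The second is Cheeger's inequality, see~\cite[Section~4.5]{HLW}. Its first part follows by applying the Cauchy--Schwarz inequality to $\sum_{uv}|g(u)^2-g(v)^2|\ge b\sum_vg(v)^2$, which is obtained by summing over level sets.

\begin{lemma}
\label{lem:cheeger}
Let $J$ be a $(b,M)$-expander with maximum degree at most $\Delta$. Then
\[
\sum_{uv\in E(J)}(g(u)-g(v))^2\ge\frac{b^2}{2\Delta}\sum_vg(v)^2
\]
for every nonnegative $g$ supported on at most $\min\{M,|J|/2\}$ vertices. If $M\ge|J|/2$, the same holds for every real $g$ with $\sum_vg(v)=0$.
\end{lemma}

The third is a case of Lov\'asz's factor theorem, in the form given in~\cite{HHKL}.

\begin{lemma}
\label{lem:factor}
Let $\Delta$ be a positive integer and let $g\colon V(J)\to\{0,\dots,\Delta-1\}$. Suppose that every $A\subseteq V(J)$ satisfies
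\begin{equation}
\label{eq:factor}
\sum_{v\notin A}\max\{g(v)-\deg_{J-A}(v),0\}\le\Delta|A|.
\end{equation}
Then $J$ has a spanning subgraph in which each $v$ has degree between $g(v)$ and $\Delta$.
\end{lemma}

The next lemma turns many short walks into many disjoint paths after percolation.

\begin{lemma}
\label{lem:short}
Fix an integer $j\ge1$ and $b,D,\sigma>0$. There is $\kappa>0$ such that, if $J$ has $n$ vertices and maximum degree at most $Dk$, and $\cF$ is a family of at least $bnk^j$ walks of length $j$ in $J$, then w.v.h.p.\ $J_{\sigma/k}$ contains $\kappa n$ disjoint paths from $\cF$.
\end{lemma}

\begin{proof}
Only $O(nk^{j-1})$ walks repeat a vertex, so the number $Y$ of paths from $\cF$ in $J_{\sigma/k}$ has expectation $\Omega(n)$. Let $Y'$ count the intersecting pairs of these paths. The union of such a pair is a connected graph on some number $i\le2j+1$ of vertices. There are $O(nk^{i-1})$ pairs with a given $i$, and each survives with probability at most $(\sigma/k)^{i-1}$. Hence $\Ex Y'=O(n)$.

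Let $Z$ be the largest number of disjoint surviving paths from $\cF$. Keeping each path with probability $\theta$ and then dropping one path from each intersecting pair shows that $Z\ge\theta Y-\theta^2Y'$. A small constant $\theta$ gives $\Ex Z=\Omega(n)$, and Lemma~\ref{lem:conc} finishes the proof.
\end{proof}

These walks will be routed through a small set that is reserved in advance.

\begin{lemma}
\label{lem:reserve}
Let $J$ have $n$ vertices and maximum degree at most $\Delta$, and let $\rho\in(0,1)$. There is a set $R$ of at most $2\rho n$ vertices with the following property for all $A,B\subseteq V(J)$ and $j\ge1$. If there are $N$ walks of length $j$ from $A$ to $B$, then at least $\rho^{j-1}N-72jn\Delta^{j-1/2}$ of them have all their interior vertices in $R$.
\end{lemma}

\begin{proof}
Let $\sA$ be the adjacency matrix divided by $\Delta$, so that $\sA$ maps $[0,1]^{V(J)}$ into itself. Put each vertex in $R$ independently with probability $\rho$, and let $\sigma$ be a vector of independent random signs. All suprema below are over $[0,1]^{V(J)}$. The contraction inequality~\cite[Theorem~4.12]{LeTa} states that applying a $1$-Lipschitz function vanishing at $0$ to each coordinate of $u$ at most doubles $\Ex\sup_u|\langle\sigma,u\rangle|$, for $u$ ranging over any bounded set. Symmetrization, followed by this inequality for $x\mapsto x^2/2$ on $[0,1]$, gives
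\[
\Ex\sup_g\Big|\sum_v(\one_R(v)-\rho)(\sA g)(v)^2\Big|
\le8\,\Ex\sup_g|\langle\sigma,\sA g\rangle|\le8\,\Ex\|\sA\sigma\|_1\le\frac{8n}{\sqrt\Delta}.
\]
By the identity $xy=2(\frac{x+y}2)^2-\frac{x^2}2-\frac{y^2}2$ and Markov's inequality, some $R$ with $|R|\le2\rho n$ satisfies
\[
\sup_{g,g'}\Big|\sum_v(\one_R(v)-\rho)(\sA g)(v)(\sA g')(v)\Big|\le\frac{72n}{\sqrt\Delta}.
\]
Let $I_R$ be the diagonal matrix with diagonal $\one_R$. The number of walks in question is $\Delta^j\langle\one_A,\sA(I_R\sA)^{j-1}\one_B\rangle$. Replace the factors $I_R$ by $\rho I$, one at a time. Each replacement changes the inner product by at most $72n/\sqrt\Delta$.
\end{proof}

Finally, we record what $z_\HH$ says about the distribution of edges.

\begin{lemma}
\label{lem:z}
Let $\HH$ be good, let $d>1$, let $\ell=z_\HH(d)-1$, and let $J$ be $\HH$-free.
\begin{enumerate}[(i)]
\item If $|W|\le\ell$, then at most $|W|$ vertices outside $W$ have $d$ or more neighbors in $W$.
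\item If $A$ and $B$ are disjoint and $|A|,|B|\ge\ell$, then $e(A,B)\le d|A||B|/\ell$.
\item If $J$ has average degree $\bar d\ge2d$, then $|J|\ge\ell\bar d/d$.
\item If $d'\ge d$, then $z_\HH(d')\ge\ell d'/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le i\le\ell$, fewer than $di$ edges join any two disjoint $i$-sets. This gives (i), and averaging over $\ell$-subsets gives (ii). Two random disjoint $i$-sets are joined by $i^2\bar d/(|J|-1)$ edges on average. In (iii), taking $i=\lfloor|J|/2\rfloor$ shows that $\lfloor|J|/2\rfloor>\ell$, and then $i=\ell$ gives the bound. For (iv), apply (ii) to a graph attaining $z_\HH(d')$.
\end{proof}

\section{A linear relaxation of the circumference}
\label{sec:LP}

Let $x$ assign nonnegative weights to the edges of a locally finite graph $\Gamma$. The \emph{load} of a vertex $v$ is $x(v)=\sum_{e\ni v}x_e$, and its \emph{slack} is $x(v)-2\max_{e\ni v}x_e$, or zero if $v$ is isolated. We call $x$ \emph{feasible} if
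\begin{equation}
\label{eq:LP}
x(v)\le2\qquad\text{and}\qquad 2x_e\le x(v)\qquad\text{for all $v$ and all $e\ni v$}.
\end{equation}
The second condition says that all slacks are nonnegative. It is the single-vertex case of Seymour's cut condition for sums of cycles~\cite{Se}. For finite $\Gamma$, let $\nu(\Gamma)$ be the largest total weight of a feasible $x$. The indicator of a cycle is feasible, so
\begin{equation}
\label{eq:relax}
\cir(\Gamma)\le\nu(\Gamma)\le|\Gamma|.
\end{equation}

\subsection{Rounding}

When there are few disjoint cycles, the relaxation can be rounded with little loss.

\begin{lemma}
\label{lem:round}
Suppose that $\Gamma$ has no $t+1$ disjoint cycles. For every $L\ge1$, it contains disjoint $L$-vertex paths that cover at least $\nu(\Gamma)-6Lt$ vertices.
\end{lemma}

\begin{proof}
Let $x$ be an optimal extreme point of the polytope of feasible weightings. All weights lie in $[0,1]$. Let $E'$ be the set of edges with $0<x_e<1$, and let $j_v$ be the number of edges of $E'$ at $v$. Consider the constraints~\eqref{eq:LP} that are tight at $v$, as linear forms in the variables of $E'$.

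If $j_v=1$, no constraint is tight, since all coefficients are $\pm1$ and the constant terms are integers. If $j_v\ge2$, the tight forms span a space of dimension at most one. Indeed, if $2x_e=2x_{e'}=x(v)$ for $e\ne e'$, then all other weights at $v$ vanish, $x(v)<2$, and the only tight forms are $\pm(x_e-x_{e'})$. If $2x_e=x(v)=2$, then $e\notin E'$ and both forms are, up to sign, the sum of the variables of $E'$ at $v$.

Since $x$ is extreme, the tight forms have rank $|E'|$. Therefore
\[
|E'|\le|\{v:j_v\ge2\}|\le\frac12\sum_vj_v=|E'|.
\]
Equality shows that $E'$ is a union of disjoint cycles and that each vertex of these cycles has a tight constraint. Let $e,e'\in E'$ meet at $v$. Either $v$ has no edge of weight one and $x_e=x_{e'}$, or it has exactly one and $x_e+x_{e'}=1$.

Choose a special vertex on each cycle of $E'$. The equations at the other vertices express every weight on the cycle as $\theta$ or $1-\theta$ for a single parameter $\theta$. Set $\theta$ to $0$ or $1$ so that the total weight does not decrease. We obtain a subgraph with at least $\nu(\Gamma)$ edges in which all degrees are $0$ or $2$, except at the special vertices, of which there are at most $t$ and where the degrees are at most $3$. Delete the edges at the special vertices. At least $\nu(\Gamma)-3t$ edges remain, and they form at most $3t/2$ paths and at most $t$ cycles, all disjoint. Cutting these into $L$-vertex paths wastes fewer than $L$ vertices of each.
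\end{proof}

\subsection{Locality}

We first show that an integer weighting with few defects can be repaired cheaply. Given such a weighting, call a vertex \emph{idle} if its load is zero, \emph{rich} if its slack is at least one, and \emph{bare} if exactly two of its edges have positive weight and these weights are equal. A \emph{thread} is a path of edges of positive weight whose interior vertices are bare and whose ends are not. Distinct threads are edge-disjoint.

\begin{lemma}
\label{lem:repair}
Let $\Gamma$ be finite, let $w\colon E(\Gamma)\to\{0,\dots,M\}$, and let $B$ be a set of vertices that meets $b$ edges. Suppose that each vertex outside $B$ has degree at most $M$ and is idle, rich, or interior to a thread with at most $M$ edges. Then, by lowering the weights of at most $2M^3b$ edges, one can make all slacks nonnegative and all loads in $B$ zero.
\end{lemma}

\begin{proof}
The terms idle, rich, bare, and thread refer to the initial weighting. We lower weights in unit steps, each of which changes the slack at both ends of the edge by $\pm1$. First reduce all edges meeting $B$ to zero. Then, while some vertex has negative slack, let it \emph{fire} by lowering its heaviest edge. This raises its slack by one. The process terminates, and vertices of $B$ never fire.

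Let $\Phi$ be the sum of the negative parts of the slacks outside $B$, plus the number of rich vertices outside $B$ whose slack has at some time been nonpositive. Initially $\Phi=0$, and a unit step raises the contribution of each end of the edge by at most one. Thus $\Phi\le Mb$ after the first phase. A firing lowers the contribution of the firing vertex by one, so it does not increase $\Phi$. Hence at most $Mb$ rich vertices ever fire.

Call an edge \emph{primary} if it meets $B$ or a rich vertex that fires. There are at most $b+M^2b\le2M^2b$ primary edges. Any other edge that changes is lowered by an interior vertex of a thread with at most $M$ edges. An interior vertex cannot fire until its thread has been changed, so the first edge of this thread to change is primary. The bound follows.
\end{proof}

Let $\cT_c$ be the Galton--Watson tree with root $o$ and Poisson$(c)$ offspring. Let $\Gamma_i$ be random graphs on deterministic finite vertex sets, with uniformly random roots $o_i$. We write $\Gamma_i\to\cT_c$ if, for every $r$, the ball of radius $r$ around $o_i$ converges in distribution to that around $o$, and $\Ex\deg(o_i)\to c$. The last condition makes the degrees uniformly integrable. It is standard that $G(n,c_n/n)\to\cT_c$ when $c_n\to c$.

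\begin{prop}
\label{prop:local}
There is a continuous function $\varphi\colon(1,\infty)\to(0,1]$ with $\varphi\ge f$ such that $\Ex\nu(\Gamma_i)/|\Gamma_i|\to\varphi(c)$ whenever $\Gamma_i\to\cT_c$.
\end{prop}

\begin{proof}
Write $\cT=\cT_c$. Suppose that $\Gamma_i\to\cT$, that $\Gamma_i'\to\cT$, and that $\Ex\nu(\Gamma_i')/|\Gamma_i'|\to\lambda$. To prove that a common limit $\varphi(c)$ exists, it suffices to show that
\begin{equation}
\label{eq:liminf}
\liminf_{i\to\infty}\Ex\nu(\Gamma_i)/|\Gamma_i|\ge\lambda.
\end{equation}

\emph{Step 1: a feasible weighting determined by the tree.}
Equip each $\Gamma_i'$ with an optimal weighting. The weights lie in $[0,1]$, so along a subsequence these rooted weighted graphs converge locally to some $(\cT,o,y)$, where $y$ is feasible and $\Ex y(o)=2\lambda$. We use two standard properties of local limits of finite networks, see~\cite[Section~2]{AlLy}. First, the finite measure $\mu$ on isomorphism classes of doubly rooted weighted trees given by
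\[
\int F\,d\mu=\Ex\sum_{v\sim o}F(\cT,y,o,v)
\]
is invariant under exchanging the two roots. Second, a property that holds almost surely at the root holds almost surely at every vertex.

Let $g(\cT,o,v)$ be the conditional expectation of $y_{ov}$ under $\mu$, given the isomorphism class of $(\cT,o,v)$. We may take $g$ symmetric in the two roots, so $x_{uv}=g(\cT,u,v)$ defines a weighting of $\cT$. List the neighbors of $o$ in a uniformly random order $v_1,v_2,\dots$. Averaging over the orders shows that $(x_{ov_j})_j$ is the conditional expectation of $(y_{ov_j})_j$, given the class of $(\cT,o,v_1,v_2,\dots)$. The constraints~\eqref{eq:LP} are linear, so $x$ satisfies them at $o$, and hence everywhere. Moreover, $\Ex x(o)=2\lambda$.

\emph{Step 2: creating slack.}
Call an edge of $\cT$ a \emph{core edge} if it lies on a two-way infinite path. By~\eqref{eq:LP}, an edge of positive weight is continued at both ends by other such edges. Thus $x$ vanishes outside the core. For a large integer $h$, set $w_e=\lceil h^2x_e\rceil+1$ on core edges and $w_e=0$ elsewhere. These weights are at most $M=h^2+1$, and $\Ex w(o)\ge2h^2\lambda$.

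No vertex has exactly one core edge. A vertex with none is idle, and a vertex with two is bare. A vertex with three or more is rich, because each core edge $e$ at it satisfies
\[
w_e\le1+\sum_{e'\ne e}\lceil h^2x_{e'}\rceil\le\sum_{e'\ne e}w_{e'}-1,
\]
where the sums are over its other core edges.

Call a vertex of an integer-weighted graph \emph{normal} if it has degree at most $h$, has load at most $2h^2+2h$, and is idle, rich, or interior to a thread with at most $h$ edges. In $(\cT,w)$, the load condition follows from the degree condition. A vertex conditioned to have infinite progeny has at least two children with infinite progeny with positive probability, so the length of the thread through a bare root has an exponential tail. Consequently,
\begin{equation}
\label{eq:normal}
\Ex\big[\deg(o)\one\{\text{$o$ is not normal}\}\big]\le e^{-\Omega(h)}.
\end{equation}

\emph{Step 3: returning to finite graphs.}
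Let $w^r_e$ be the nearest integer to the conditional expectation of $w_e$ under $\mu$, given the ball of radius $r$ around $e$. By martingale convergence, almost surely each edge $e$ of $\cT$ has $w_e^r=w_e$ for all large $r$. Apply the rule $w^r$ to $\Gamma_i$, giving weight zero to the edges whose ball is not a tree. Then apply Lemma~\ref{lem:repair}, with $B$ the set of vertices that are not normal, and divide all weights by $h^2+h$. The result is feasible, so
\[
(h^2+h)\frac{\Ex\nu(\Gamma_i)}{|\Gamma_i|}\ge\frac12\Ex w^r(o_i)-2M^4\,\Ex\big[\deg(o_i)\one\{\text{$o_i$ is not normal}\}\big].
\]
Both random variables on the right are determined by a ball of bounded radius and are at most $M\deg(o_i)$. Let $i\to\infty$ and then $r\to\infty$. By~\eqref{eq:normal}, the right-hand side tends to at least $h^2\lambda-2M^4e^{-\Omega(h)}$. Letting $h\to\infty$ proves~\eqref{eq:liminf}.

By~\eqref{eq:relax}, we have $0<f\le\varphi\le1$. If $c_i\to c$, choose $n_i\to\infty$ so that $\Ex\nu(G(n_i,c_i/n_i))/n_i$ is within $1/i$ of $\varphi(c_i)$. These graphs converge to $\cT_c$, and thus $\varphi(c_i)\to\varphi(c)$.
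\end{proof}

\subsection{Irregular graphs}

If the degrees of $J$ vary, then $J_{c/k}$ need not resemble $\cT_c$. We therefore express $J$ as the image of a nearly regular graph.

\begin{prop}
\label{prop:paths}
For all $c>1$ and $\eta>0$, every sufficiently small $\gamma>0$ has the following property. Fix $D$ and $L$. If $J$ is $(k,\gamma)$-full and has maximum degree at most $Dk$, and $p=(c-\gamma)/k$, then w.v.h.p.\ $J_p$ contains disjoint $L$-vertex paths that cover at least $(\varphi(c)-\eta)\wid(J)$ vertices.
\end{prop}

\begin{proof}
Replace each vertex $v$ by $\max\{\deg(v),k\}$ \emph{clones}, each of which is assigned some edges at $v$. If $\deg(v)\le k$, every clone is assigned all of them. Otherwise, order these edges cyclically and assign to the clones the $\deg(v)$ intervals of $k$ consecutive edges. Each edge $uv$ is assigned to exactly $k$ clones of $u$ and $k$ clones of $v$. Join these two sets by a perfect matching, and call the resulting graph $\tilde J$. It projects onto $J$, and the neighbors of any clone have distinct projections. Moreover, $|\tilde J|\ge\max\{2e(J),k|J|\}$, $\Delta(\tilde J)\le k$, and $\df_k(\tilde J)=k\df_k(J)\le\gamma k|\tilde J|$. Let $\Gamma\subseteq\tilde J$ be the preimage of $J_p$.

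\begin{claims}
Along any sequence of instances with $\gamma\to0$ and $k\to\infty$, we have $\Gamma\to\cT_c$.
\end{claims}

The expected degree of a random root clearly tends to $c$. Explore $\Gamma$ from this root by breadth-first search to a fixed depth $r$, stopping if a new edge leads to a clone whose projection has already been seen. Suppose that $b$ vertices have been found when $\tilde v$ is processed. At most $b$ edges at $\tilde v$ lead to projections already seen. Apart from the edge to the parent, each of them is unexposed or known to be absent, so we stop at this step with probability at most $bp$. The other edges at $\tilde v$ project to distinct unexposed edges. They yield a binomial number of children, with success probability $p$ and with between $\deg_{\tilde J}(\tilde v)-b$ and $k$ trials.

At most $\sqrt\gamma|\tilde J|$ clones have degree below $(1-\sqrt\gamma)k$ in $\tilde J$. From each of them, the expected number of paths in $\Gamma$ of length at most $r$ that project injectively is at most $\sum_{j\le r}c^j$. So the search meets such a clone before stopping with probability $O(\sqrt\gamma)$. Since the expected number of vertices found is bounded, the claim follows from the Poisson approximation.

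By Proposition~\ref{prop:local}, we have $\Ex\nu(\Gamma)\ge(\varphi(c)-\eta/4)|\tilde J|$ once $\gamma$ and $1/k$ are small in terms of $c$ and $\eta$. Let $\Delta=\max\{\Delta(J),k\}\le\Delta(J)/(1-\gamma)$. Given a feasible weighting of $\Gamma$, give each edge of $J_p$ the total weight of its preimages, divided by $\Delta$. The weight vector at a vertex $v$ is then $1/\Delta$ times a sum of at most $\Delta$ vectors satisfying~\eqref{eq:LP}, one for each clone. Hence the new weighting is feasible, and
\[
\Ex\nu(J_p)\ge\Ex\nu(\Gamma)/\Delta\ge(\varphi(c)-\eta/2)\wid(J).
\]

Let $n=|J|$ and note that $\wid(J)\ge n/(2D)$. For fixed $j$, the expected number of $j$-cycles in $J_p$ is at most $n(Dk)^{j-1}p^j=O(n/k)$. At most $n/j$ disjoint cycles have length $j$ or more. So the largest number of disjoint cycles in $J_p$ has expectation $o(n)$ as $k\to\infty$. By Lemma~\ref{lem:round}, the largest number $Z$ of disjoint $L$-vertex paths satisfies $L\cdot\Ex Z\ge(\varphi(c)-3\eta/4)\wid(J)$. Now apply Lemma~\ref{lem:conc} to $Z$.
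\end{proof}

\section{Proofs of Theorems~\ref{thm:regular} and~\ref{thm:limit}}
\label{sec:regular}

Both theorems will follow from a result on graphs with maximum degree $O(k)$, Theorem~\ref{thm:bounded}, which we also need in Section~\ref{sec:main}. We begin with expanders.

\subsection{Joining the paths}

\begin{lemma}
\label{lem:expander}
For all $c>1$ and $\eta>0$ there is $\gamma>0$ such that for all fixed $\alpha\in(0,1)$ and $D\ge1$ there is $C\ge1$ with the following property. Let $m\ge1$, and let $J$ be an $(\alpha k,Cm)$-expander with maximum degree at most $Dk$ that has a $(k,\gamma)$-full spanning subgraph of width at least $m$. If $p\ge c/k$, then w.v.h.p.\ $\cir(J_p)\ge(\varphi(c)-\eta)m$.
\end{lemma}

\begin{proof}
Let $\tau=\min\{\eta,\varphi(c)\}/10$. Choose $\gamma\le\tau/2$ so that Proposition~\ref{prop:paths} holds with $\tau$ and $2\gamma$ in place of $\eta$ and $\gamma$. Set
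\[
\rho=\frac{\gamma}{4D},\qquad a=\frac{\varphi(c)}{4D},\qquad b=\frac{\tau^4a^2}2,\qquad\lambda=\frac{\alpha^2}{4D^2},
\]
and choose an integer $r$ with $(1-\lambda)^r\le b$ and $(\lambda r)^{-1/2}\le a/8$. Let $L$ be large in terms of all these constants, and let $C=32L/a$. Write $n=|J|$. We expose the edges in two independent rounds, with probabilities $(c-2\gamma)/k$ and $2\gamma/k$.

Let $R$ be given by Lemma~\ref{lem:reserve} for $J$, with $\Delta=Dk$. Delete the edges meeting $R$ from the given spanning subgraph. There are at most $\gamma kn/2$ of them, so what remains is $(k,2\gamma)$-full and has width at least $\max\{(1-\tau)m,n/(2D)\}$. By Proposition~\ref{prop:paths}, w.v.h.p.\ the first round contains disjoint $L$-vertex paths $Q_1,\dots,Q_h$ that avoid $R$, where
\begin{equation}
\label{eq:cover}
hL\ge\max\{(\varphi(c)-2\tau)m,\ an\}.
\end{equation}
Fix these paths. Divide each into three \emph{segments}: a head of $\tau L$ vertices, a middle, and a tail of $\tau L$ vertices. A \emph{link} is a path of the second round that has length at most $r$, ends outside $R$, and interior in $R$.

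Let $P=I-\mathcal L/(2Dk)$, where $\mathcal L$ is the Laplacian of $J$. This matrix is symmetric and doubly stochastic, and its eigenvalues lie in $[0,1]$.

\begin{claims}
W.v.h.p.\ the following holds. If $A$ and $B$ are disjoint unions of segments with $\langle\one_A,P^r\one_B\rangle\ge bn$, then, given any $h$ or fewer links, there is a link from $A$ to $B$ that is disjoint from all of them.
\end{claims}

Let $\sA$ be the adjacency matrix divided by $Dk$. Entrywise, $P^r\le(I+\sA)^r$. So for some $1\le j\le r$ there are at least $2^{-r}bn(Dk)^j$ walks of length $j$ from $A$ to $B$. By the choice of $R$, there are $\Omega(nk^j)$ such walks with interior in $R$. By Lemma~\ref{lem:short}, with probability at least $1-e^{-\kappa n}$ there are $\kappa n$ disjoint links from $A$ to $B$, where $\kappa>0$ does not depend on $L$. As $h\le n/L$ and $L$ is large, there are at most $3^{3h}\le e^{\kappa n/2}$ pairs $(A,B)$, and $h$ links have at most $(r+1)h<\kappa n$ vertices. This proves the claim. We assume from now on that its conclusion holds.

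\emph{Case 1: $n\le2Cm$.} By Lemma~\ref{lem:cheeger}, the spectral gap of $P$ is at least $\lambda$. If $A$ consists of $\tau h$ tails and $B$ of $\tau h$ heads, then $|A|,|B|\ge\tau^2an$, and so
\[
\langle\one_A,P^r\one_B\rangle\ge|A||B|/n-(1-\lambda)^rn\ge bn.
\]
We now argue as in~\cite{BKS}. Run DFS on $Q_1,\dots,Q_h$. Whenever possible, join the tail of the top path to the head of a path in $T$ by a link disjoint from all links chosen before. At some moment $|S|=|T|$. No link disjoint from the chosen ones joins a tail in $S$ to a head in $T$, so the claim gives $|S|=|T|<\tau h$. By the claim again, a further disjoint link joins the tail of one of the top $\tau h$ paths of the stack to the head of one of the bottom $\tau h$. It closes a cycle through at least $(1-4\tau)h$ middles. By~\eqref{eq:cover}, the length of this cycle is at least $(1-6\tau)hL\ge(\varphi(c)-\eta)m$.

\emph{Case 2: $n>2Cm$.} We find a cycle of length at least $m$, which suffices as $\varphi\le1$. Run DFS on $Q_1,\dots,Q_h$ as before, but allow links to start and end anywhere on the paths. Let $F$ be the resulting forest. Any link that is disjoint from those of $F$ and joins two different paths joins an ancestor to a descendant.

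We split $F$ into \emph{clusters}. While some node has a subtree with more than $4m$ nodes, take a lowest such node $u$. Mark $u$ and its ancestors within distance $m$, declare the subtrees of the children of $u$ to be clusters, and remove the subtree of $u$. The trees left at the end are also clusters. Each cluster has at most $4m$ nodes, and at most $(m+1)h/(4m)\le h/2$ nodes are marked. If a node and one of its ancestors are unmarked and lie in different clusters, then their distance in $F$ exceeds $m$.

Let $W_i$ be the set of vertices on the unmarked paths of the $i$th cluster, and let $W=\bigcup_iW_i$. Then $|W_i|\le4mL$ and $|W|\ge an/2$. Fix $i$, and put $g=P^r\one_{W_i}$ and $g'=\max\{g-a/8,0\}$. Since $\sum_vg(v)=|W_i|$, the support of $g'$ has at most $8|W_i|/a\le Cm$ vertices. Lemma~\ref{lem:cheeger} and the inequality $x^{2r}(1-x)\le1/r$ on $[0,1]$ give
\[
\lambda\|g'\|_2^2\le\langle g',(I-P)g'\rangle\le\langle g,(I-P)g\rangle\le|W_i|/r.
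\]
Hence $\langle\one_{W_i},P^r\one_{W_i}\rangle\le a|W_i|/8+|W_i|^{1/2}\|g'\|_2\le a|W_i|/4$. On the other hand, $P$ is positive semidefinite and fixes constants, so $\langle\one_W,P^r\one_W\rangle\ge|W|^2/n\ge a|W|/2$. Therefore
\[
\sum_{i\ne j}\langle\one_{W_i},P^r\one_{W_j}\rangle\ge a|W|/4\ge a^2n/8.
\]
Assigning each $W_i$ at random to $A$ or $B$, we find a partition with $\langle\one_A,P^r\one_B\rangle\ge a^2n/32\ge bn$. The claim gives a link, disjoint from those of $F$, between unmarked paths in different clusters. One of these paths is an ancestor of the other, at distance more than $m$, so the link closes a cycle of length at least $m$.
\end{proof}

\subsection{Decomposing into expanders}

\begin{thm}
\label{thm:bounded}
For all $c>1$ and $\eta>0$ there is $\gamma\in(0,\eta]$ with the following property. Fix $\xi\in(0,1/2]$ and $D\ge1$, and let $k/2\le k'\le k$ and $m\ge1$. Let $G$ be a $(k,\xi/4)$-full graph with maximum degree at most $Dk$. Suppose that every $(k,\xi)$-full subgraph of $G$ has a $(k',\gamma)$-full spanning subgraph of width at least $m$. If $p\ge c/k'$, then w.v.h.p.\ $\cir(G_p)\ge(\varphi(c)-\eta)m$.
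\end{thm}

\begin{proof}
Take $\gamma\le\eta$ from Lemma~\ref{lem:expander}, and let $C$ be the constant it gives for $\alpha=\xi/16$ and $2D$. Let $\alpha'=\alpha/(1+\log_2C)$ and $n=|G|$. We partition $G$ into induced subgraphs, called \emph{pieces}, in two stages.

First, while the remaining graph has a nonempty set $A$ of at most $Cm$ vertices that sends fewer than $\alpha k|A|$ edges to the rest, detach $A$ as a piece. This cuts at most $\alpha kn$ edges in total. What is left, if anything, is an $(\alpha k,Cm)$-expander, and it forms one more piece.

Second, while a detached piece $J$ has at least $m$ vertices and a set $A$ with $|A|\le|J|/2$ that sends fewer than $\alpha'k|A|$ edges to the rest of $J$, split $J$ accordingly and charge the cut edges evenly to the vertices of $A$. Each charge at least halves the piece containing the vertex, so no vertex is charged more than $1+\log_2C$ times. Thus this stage also cuts at most $\alpha kn$ edges.

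The deficiencies of the pieces add up to at most $\xi kn/4+4\alpha kn=\xi kn/2$. Hence the $(k,\xi)$-full pieces cover at least $n/2$ vertices. Each such piece $J$ has a spanning subgraph of width at least $m$, so $|J|\ge m$. It is therefore an $(\alpha k,Cm)$-expander or an $(\alpha'k,\infty)$-expander. By Lemma~\ref{lem:expander}, applied with $k'$, $2D$, and $\alpha$ or $\alpha'$, the graph $J_p$ lacks the required cycle with probability $e^{-\Omega(|J|)}$. These events are independent for different pieces.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:regular} and~\ref{thm:limit}]
Let $G$ be $k$-regular and $\HH$-free. Apply Theorem~\ref{thm:bounded} with $\eta/2$ in place of $\eta$, and with $k'=k$, $D=1$, and $\xi=\gamma$. A $(k,\gamma)$-full subgraph $J$ has average degree at least $(1-\gamma)k$, so
\[
\wid(J)\ge(1-\gamma)|J|\ge(1-\eta/2)\,n_\HH((1-\eta)k).
\]
This proves Theorem~\ref{thm:regular} with $\varphi$ in place of $f$, which suffices because $\varphi\ge f$.

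Apply this stronger statement to $K_n$, with $\HH$ empty and any $c'\in(1,c)$. Since $\varphi$ is continuous, for every $\eta>0$ we have $\cir(G(n,c/n))\ge(\varphi(c)-\eta)n$ with probability tending to one. By~\eqref{eq:relax} and Proposition~\ref{prop:local}, the expected circumference is at most $(\varphi(c)+o(1))n$. Hence $\cir(G(n,c/n))/n$ tends to $\varphi(c)$ in mean and in probability, and $f=\varphi$.
\end{proof}

From now on we write $f$ for $\varphi$. If all degrees of $G$ are $(1+o(1))k$, then $G_{c/k}\to\cT_c$. So Proposition~\ref{prop:local} also gives the upper bound stated after Theorem~\ref{thm:girth}.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:girth}}
\label{sec:main}

\subsection{Proof outline}

Two obstacles separate us from Theorem~\ref{thm:bounded}. The first is the set $X$ of vertices with degree much larger than $k$. If few vertices have many neighbors in $X$, we delete $X$. Otherwise, there are far more disjoint connections between vertices of $X$ than a search of $X$ can use up, and this produces a long cycle directly (Proposition~\ref{prop:dichotomy}). The second obstacle is that we need spanning subgraphs of large width. These come from Lemma~\ref{lem:factor} in Theorem~\ref{thm:main}, and from counting non-backtracking walks in Theorem~\ref{thm:girth}. In Theorem~\ref{thm:main}, each of the two steps lowers degrees by about $\beta k$, which explains the factor $1-2\beta$.

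\subsection{Vertices of large degree}

\begin{lemma}
\label{lem:large}
Fix $\beta,\tau\in(0,1)$. There is $C$ with the following property. Let $\HH$ be good, let $G$ be $\HH$-free, and let $X$ be a nonempty set of vertices. Let $Q_1,\dots,Q_t$ be disjoint paths in $G-X$, where $t\ge C|X|$. Suppose that each has at least $s\ge1$ vertices and that each of its ends has at least $(\beta+\tau)k$ neighbors in $X$. Then, with probability $1-e^{-\Omega(t)}$, the union of these paths and $G_{1/(2k)}$ has a cycle of length at least $(1-\tau)(s+1)z_\HH(\beta k)$.
\end{lemma}

\begin{proof}
Let $h=\tau k/3$, $q=1/(6k)$, and $\ell=z_\HH(\beta k)-1$. We use three independent copies of $G_q$. For an end $y$ of a path, let $N(y)$ be its neighborhood in $X$, and let $y'$ be the other end, where $y'=y$ if the path is a single vertex.

Run DFS on $X$, using the first copy and the following rule. Let $u$ be the top vertex. Look for an end $y$ of a path not yet discarded such that $u\in N(y)$, the edge $uy$ has not been tested, and $|N(y')\cap T|\ge h$. If there is none, move $u$ to $S$. Otherwise \emph{test} whether $uy$ is present. If it is, discard the path and expose all edges from $y'$ to $T$. If one of these is present, push its other endpoint. Repeat until a vertex has moved. Consecutive vertices of the stack are thus joined through distinct discarded paths.

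No edge is exposed twice. Given the past, a discard leads to a push with probability at least $\pi=1-(1-q)^h=\Omega(1)$, and a test leads to a push with probability at least $q\pi$. There are at most $|X|\le t/C$ pushes. If $C$ is large, Chernoff's inequality shows that with probability $1-e^{-\Omega(t)}$ there are fewer than $t/4$ discards and fewer than $ht/8$ tests. Assume that this is so.

Divide the $2|X|$ rounds into blocks of $\tau\ell/3$ consecutive rounds. The \emph{window} of a block consists of the top $(1-\tau/3)\ell$ vertices of the stack at its start (or the whole stack, if it is shorter), together with the vertices pushed during the block. A window has at most $\ell$ vertices, and throughout its block it contains the top $(1-2\tau/3)\ell$ vertices of the stack. Call an end \emph{exceptional} if it has at least $\beta k$ neighbors in some window. By Lemma~\ref{lem:z}(i), the number of exceptional ends is at most
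\[
\min\{\ell,|X|\}\left(\frac{6|X|}{\tau\ell}+1\right)\le\frac{7|X|}\tau\le\frac t4.
\]
Hence at least $t/4$ paths were never discarded, took part in fewer than $h/2$ tests, and have no exceptional end.

Fix one such path $Q$. Consider the first moment at which one of its ends, say $y$, has $h$ neighbors in $S$. Let $A$ be the set of those neighbors $u$ for which $uy$ was never tested, so that $|A|\ge h/2$. Just before $u\in A$ entered $S$, we had $|N(y')\cap T|<h$ by the search rule and $|N(y')\cap S|<h$ by the choice of the moment. The stack then held more than $\beta k+h$ neighbors of $y'$. As $y'$ is not exceptional, a set $B_u$ of at least $h$ of them lay below the top $(1-2\tau/3)\ell$ vertices.

With probability $\Omega(1)$, the second copy contains an edge $yu$ with $u\in A$ and the third contains an edge from $y'$ to $B_u$. Together with $Q$, these edges close a cycle with at least $(1-2\tau/3)\ell$ vertices of $X$, each followed by a path with at least $s$ vertices. This cycle is long enough. The events for different paths $Q$ are independent, so one of them occurs with probability $1-e^{-\Omega(t)}$.
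\end{proof}

\begin{prop}
\label{prop:dichotomy}
Fix $\beta,\tau,\xi\in(0,1/4]$ and an integer $s\ge1$. There is $D$ with the following property. If $\HH$ is good and $G$ is an $n$-vertex $\HH$-free graph with minimum degree at least $k$ and at most $kn$ edges, then one of the following holds.
\begin{enumerate}[(i)]
\item $G$ has a $((1-\beta-\tau)k,\xi)$-full subgraph with at least $n/2$ vertices and maximum degree at most $Dk$.
\item W.v.h.p.\ $\cir(G_{1/k})\ge\min\{s\,z_\HH(\beta k),\ (2-2\tau)z_\HH((1-2\tau)k)\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D_0$ be large in terms of the fixed parameters, and let $D$ be large in terms of $D_0$. Let $X_0$ and $X$ be the sets of vertices with degree above $D_0k$ and $Dk$, respectively. Then $|X_0|\le2n/D_0$ and $|X|\le2n/D$. If fewer than $\xi n/2$ vertices have $(\beta+\tau)k$ or more neighbors in $X$, then $G-X$ satisfies (i). So assume that the set $Y$ of such vertices outside $X_0$ has size at least $\xi n/4$.

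Suppose first that half of the vertices of $Y$ have at least $(1-\tau)k$ neighbors in $X_0$. Regard them as one-vertex paths and apply Lemma~\ref{lem:large} to $X_0$, with $1-2\tau$ in place of $\beta$. Since $D_0$ is large, this gives (ii).

Otherwise, the graph $F$ formed by the edges of $G-X_0$ that meet $Y$ has at least $\xi\tau kn/16$ edges and maximum degree at most $D_0k$. An $n$-vertex graph with average degree $d$ has at least $nd^j$ walks of length $j$, see~\cite{BlRo}. By Lemma~\ref{lem:short}, w.v.h.p.\ $F_{1/(2k)}$ contains $\kappa n$ disjoint paths with $2s+2$ vertices, where $\kappa>0$ does not depend on $D$. Every edge of $F$ meets $Y$, so removing at most one vertex from each end leaves paths with at least $2s$ vertices and both ends in $Y$. As $D$ is large, Lemma~\ref{lem:large} applies to $X$ and these paths, with a second round of exposure. It gives a cycle of length at least $(1-\tau)(2s+1)z_\HH(\beta k)\ge s\,z_\HH(\beta k)$.
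\end{proof}

\subsection{Finding subgraphs of large width}

In both proofs below, we first delete edges of $G$ for as long as the minimum degree stays at least $k$. Every edge then has an endpoint of degree exactly $k$, so
\begin{equation}
\label{eq:sparse}
e(J)\le k|J|\qquad\text{for every subgraph $J$ of $G$}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau>0$ be small in terms of $c$, $\eta$, and $\beta$. Put
\[
k_1=(1-\beta-\tau)k,\qquad k'=k_1-\beta k,\qquad c'=(1-2\beta-\tau)c,\qquad\ell=z_\HH(\beta k)-1.
\]
Then $c'>1$, $k'\ge k_1/2$, and $p\ge c'/k'$. Let $\gamma\le\tau$ be given by Theorem~\ref{thm:bounded} for $c'$ and $\tau$, and let $\xi=\gamma/2$. Apply Proposition~\ref{prop:dichotomy} with $\xi/4$ in place of $\xi$ and with $s=\lceil1/\beta\rceil$. In case (ii), Lemma~\ref{lem:z}(iv) shows that the cycle has length at least $z_\HH(\beta k)/\beta$, and we are done. So assume that (i) holds.

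\begin{claims}
Every $(k_1,\xi)$-full subgraph $J$ of $G$ has a $(k',\gamma)$-full spanning subgraph of width at least $m=(1-2\tau)(1-2\beta-\tau)z_\HH(\beta k)/\beta$.
\end{claims}

Let $N=|J|$ and $\Delta=\lceil\beta kN/\ell\rceil$. The average degree $\bar d$ of $J$ is at least $(1-\xi)k_1>\max\{2\beta k,k'\}$. By Lemma~\ref{lem:z}(iii), $\Delta\ge\bar d>k'$. Define
\[
g(v)=\max\big\{\min\{\deg_J(v),k_1\}-\beta k,\ 0\big\}\le k'.
\]
We verify~\eqref{eq:factor}. The term of a vertex $v\notin A$ is at most $k'$ and at most the number of its neighbors in $A$, and it vanishes unless this number exceeds $\beta k$. If $|A|\le\ell$, there are at most $|A|$ nonzero terms, by Lemma~\ref{lem:z}(i). The same is trivially true if $N-|A|\le\ell<|A|$. In both cases the sum is at most $k'|A|\le\Delta|A|$. In the remaining case, Lemma~\ref{lem:z}(ii) bounds it by
\[
e_J(A,V(J)\setminus A)\le\beta k|A|N/\ell\le\Delta|A|.
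\]
Let $J'$ be the subgraph given by Lemma~\ref{lem:factor}. Then $\df_{k'}(J')\le\df_{k_1}(J)\le\gamma k'N$ and $\wid(J')\ge(1-\gamma)k'N/\Delta\ge m$. This proves the claim.

Apply Theorem~\ref{thm:bounded}, with $k_1$ in place of $k$, to the subgraph given by (i). W.v.h.p.\ $\cir(G_p)\ge(f(c')-\tau)m$. Since $f$ is continuous and $\tau$ is small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:eps} and~\ref{cor:clique}]
For Corollary~\ref{cor:eps}, take $\beta=\eps/8$. Then $(1-2\beta)(1+\eps)\ge1+\eps/2$. As $f$ is nondecreasing and $f(1+\eps/2)=\Theta(\eps^2)$, Theorem~\ref{thm:main} gives a cycle of length at least $a_0\eps z_\HH(\eps k/8)$ for an absolute constant $a_0\in(0,1]$. Let $a=a_0/32$. By Lemma~\ref{lem:z}(iv), this length is at least $4(z_\HH(a\eps^2k)-1)$. Both bounds now follow from $z_\HH\ge n_\HH/2$. For Corollary~\ref{cor:clique}, take $\HH$ empty and $\beta$ small, and use $z_\HH(\beta k)\ge\beta k$ and the continuity of $f$.
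\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $\HH$ be the relevant family of cycles, or $\{K_{2,t}\}$, in which case we set $r=2$. In all three cases,
\begin{equation}
\label{eq:moore}
z_\HH(d)\ge(1/2-o(1))\,m_0(d)\qquad\text{as $d\to\infty$}.
\end{equation}
Indeed, a bipartite graph with girth above $2r$ and average degree $d\ge2$ has at least $2(d-1)^r$ vertices~\cite{AHL}. For $K_{2,t}$, counting paths of length two gives $z_\HH(d)\ge d(d-1)/(t-1)$.

Let $\tau>0$ be small, and put $k_1=(1-2\tau)k$ and $c'=(1-2\tau)c$. Let $\gamma$ be given by Theorem~\ref{thm:bounded} for $c'$ and $\tau$, and let $\xi$ be small in terms of $\gamma$, $\tau$, and $r$. Apply Proposition~\ref{prop:dichotomy} with $\beta=\tau$, $s=\lceil3\tau^{-r}\rceil$, and $\xi/4$ in place of $\xi$. In case (ii), the cycle has length at least $(1-\eta)m_0(k)$ by~\eqref{eq:moore}. So assume that (i) holds.

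Let $J$ be a $(k_1,\xi)$-full subgraph of $G$, and put $d=(1-3\tau)k$. Let $X$ be the set of vertices of $J$ with degree above $(1+\tau)\cdot2e(J)/m_0(d)$, and write the sum of their degrees as $x\cdot2e(J)$. Then $|X|\le x\,m_0(d)/(1+\tau)$. We show that $x$ is small.

Choose a directed edge $v_0v_1$ of $J$ uniformly at random, and continue it to a non-backtracking random walk $v_0v_1\dots v_{r+1}$, which turns back only at vertices of degree one. The uniform distribution on directed edges is stationary, so each $v_j$ is distributed proportionally to degree. At most $\sqrt\xi|J|$ vertices have degree below $(1-\sqrt\xi)k_1$. Hence, except with probability at most $2r\sqrt\xi$, all of $v_1,\dots,v_r$ have degree at least $d+1$. Given $v_0v_1$, each continuation of this kind has probability at most $d^{-r}$.

We count such continuations that end in $X$. If the girth exceeds $2r$, there are at most $|X|$. If it exceeds $2r+1$, the counts for $v_0v_1$ and $v_1v_0$ add up to at most $|X|$. If $J$ is $K_{2,t}$-free, there are at most $(t-1)|X|$. In every case,
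\[
x=\Pr(v_{r+1}\in X)\le2r\sqrt\xi+\frac{|X|}{m_0(d)}\le2r\sqrt\xi+\frac x{1+\tau},
\]
so $x\le4r\sqrt\xi/\tau$. By~\eqref{eq:sparse}, at most $2xe(J)\le2xk|J|$ edges meet $X$. As $\xi$ is small, deleting them leaves a $(k_1,\gamma)$-full spanning subgraph of $J$ of width at least $(1-2x)m_0(d)/(1+\tau)\ge(1-2\tau)m_0(d)$.

Apply Theorem~\ref{thm:bounded} to the subgraph given by (i), with $k_1$ in place of both $k$ and $k'$. W.v.h.p.
\[
\cir(G_p)\ge(f(c')-\tau)(1-2\tau)(1-3\tau)^rm_0(k)\ge(f(c)-\eta)m_0(k).\qedhere
\]
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

\subsection{The bound $\delta n_\HH(k)$}

In Theorem~\ref{thm:regular}, as in the theorem of~\cite{KrSa}, the constants do not depend on $\HH$. With this uniformity, no bound of the form $\delta n_\HH(k)$ is possible, even for $p=1$. Let $k$ be divisible by four, and place many copies of $K_{k+1}$ in a row. For every two consecutive copies, delete a matching of size $k/4$ from each, and join a new vertex to the $k$ endpoints. The resulting graph $G$ is connected and $k$-regular, and its blocks have at most $k+3$ vertices. Let $\HH$ consist of the connected graphs with fewer than $|G|$ vertices and average degree at least $k$. Then $G$ is $\HH$-free and $n_\HH(k)=|G|$ is arbitrarily large, whereas $\cir(G)\le k+3$. For a fixed family $\HH$ and $k\to\infty$, the question of Krivelevich and Samotij is not settled here.

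\subsection{Irregular graphs}

Theorem~\ref{thm:regular} fails without regularity, and the argument of $n_\HH$ in Corollary~\ref{cor:eps} must be $O(\eps k)$. Fix a small $\eps$ and a large $k$, and let $n\to\infty$. Let $B$ be a $(1-\eps)k$-regular graph on $n$ vertices with second eigenvalue $O(\sqrt k)$, see~\cite{HLW}. By the expander mixing lemma, its subgraphs with at most $\eps n/2$ vertices have average degree below $\eps k$. Form $G$ by joining $\eps k$ new vertices to all of $B$. Then $G$ has minimum degree $k$, and its subgraphs with at most $\eps n/2$ vertices have average degree below $3\eps k$. Let $\HH$ consist of the connected graphs with at most $\eps n/2$ vertices and average degree at least $3\eps k$. Then $G$ is $\HH$-free and $n_\HH(3\eps k)>\eps n/2$. For $p=(1+\eps)/k$, however, $B_p$ is subcritical. Its components typically have $O(\log n)$ vertices, and then $\cir(G_p)=O(k\log n)$.

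\subsection{Average degree}

Our results assume a bound on the minimum degree, so they do not contain those of~\cite{CMW,HoYi}. The assumption enters essentially in Proposition~\ref{prop:paths}, where almost every clone needs about $k$ edges. We do not know whether Corollary~\ref{cor:clique} holds, with the same constant $f(c)$, for all graphs with average degree at least $k$. It would also be interesting to have explicit bounds on $k_0$, which the compactness argument in Proposition~\ref{prop:local} does not provide.

\end{document}
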